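# Environment-Induced Septuple Sudden Transitions in Geometric Quantum Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under local Markovian dephasing, the trace-norm geometric discord of a Bell diagonal state changes suddenly at most twice. We solve the corresponding counting problem for arbitrary two-qubit states. For any initial state and any pair of dephasing times there are at most seven sudden changes. Seven do occur, on an open set of states, whenever the ratio of the two times lies between one and two. The same holds for generalized amplitude damping at infinite temperature, except that our upper bound there omits one explicit family of measure zero. The transitions we construct need no eigenvalue crossing. They occur when the Bloch vector of the measured qubit passes through the plane normal to the principal axis of the correlations.

*Introduction.*—The decay rate of quantum discord can jump although the state evolves smoothly [1,2]. For the trace-norm geometric discord $Q_G$ [3,4], two such jumps were predicted for Bell diagonal states [5]. Paula *et al.* [6] observed them by nuclear magnetic resonance. They also showed that two is the maximum for these states under phase damping (PD) and under generalized amplitude damping (GAD) with $\gamma_s=1/2$.

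Later studies of this effect concern X states [7,8], for which $Q_G$ was found in Ref. [9]. The minimization for general two-qubit states was solved by Ługiewicz, Frydryszak and Jakóbczyk [10]. To our knowledge, no bound on the number of sudden changes is known for general states, and no more than two have been reported for these channels. Robustness is also in question, since sudden changes of the entropic discord can disappear arbitrarily close to Bell diagonal states [11].

In this Letter we show that the maximum over all two-qubit states is seven, and that it survives small errors in the initial state. We first locate the singularities of $Q_G$. We then construct seven transitions and exclude an eighth.

*Geometric correlations.*—Write

$$\rho=\tfrac14\Big[\mathbb I\otimes\mathbb I+x\cdot\sigma\otimes\mathbb I+\mathbb I\otimes y\cdot\sigma+\sum_{ij}\Gamma_{ij}\,\sigma_i\otimes\sigma_j\Big],$$

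and let $Q_G=\min_\chi\mathrm{tr}|\rho-\chi|$, where $\chi$ is classical on qubit $A$. The eigenvalues of $K=\Gamma\Gamma^T$ and $L=K-xx^T$ interlace as $k_1\ge\lambda_1\ge k_2\ge\lambda_2\ge k_3\ge\lambda_3$. Denote the eigenvectors by $e_i$ and $v_i$, respectively. Then

$$Q_G^2=k_2+\frac{\max(U-V,0)^2}{(\lambda_1-\lambda_3)^2},\tag{1}$$

$$U^2=(k_1-\lambda_3)(k_3-\lambda_3)(\lambda_1-k_2),\qquad V^2=(k_1-\lambda_1)(\lambda_1-k_3)(k_2-\lambda_3),$$

where $U,V\ge0$ and the fraction is zero if $\lambda_1=\lambda_3$. This is a compact form of the solution in Ref. [10], which introduced $L$ and the axes $n_\pm$ below. We derive it because we need this particular form.

The closest $\chi$ is obtained by measuring $A$ along some axis $n$ [4]. Take an orthonormal frame $(e,e',n)$ and put $\epsilon=e-ie'$. The measurement erases the off-diagonal block $B=[(x\cdot\epsilon)\mathbb I+(\Gamma^T\epsilon)\cdot\sigma]/4$, so the distance is $2\,\mathrm{tr}|B|$. Using $(\mathrm{tr}|B|)^2=\mathrm{tr}B^\dagger B+2|\det B|$, its square is

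$$\Phi(n)=|x|^2-(x\cdot n)^2+\mu(n),$$

where $\mu(n)\ge\lambda_2$ is the larger eigenvalue of $L$ restricted to $n^\perp$. Since $\Phi(n)\ge e^TKe$ for every unit $e\perp n$, we have $\Phi\ge k_2$. If $\lambda_1=\lambda_3$, then $n\parallel x$ attains this value. Otherwise, by continuity, we may assume strict interlacing.

With $p(\lambda)=\det(K-\lambda)$, the matrix determinant lemma gives

$$(x\cdot v_j)^2\prod_{i\ne j}(\lambda_i-\lambda_j)=p(\lambda_j),\qquad (x\cdot e_j)^2\prod_{i\ne j}(k_j-k_i)=\prod_i(k_j-\lambda_i).\tag{2}$$

The restriction of $L$ is degenerate only for $n_\pm\propto\sqrt{\lambda_1-\lambda_2}\,v_1\pm\sqrt{\lambda_2-\lambda_3}\,v_3$. By Eq. (2), the better of these axes yields

$$\Phi_*=\mathrm{tr}K-\lambda_1-\lambda_3-\frac{\big[\sqrt{p(\lambda_1)}+\sqrt{p(\lambda_3)}\big]^2}{(\lambda_1-\lambda_3)^2}=k_2+\frac{(U-V)^2}{(\lambda_1-\lambda_3)^2}.$$

Expansion also gives

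$$U^2-V^2=(\lambda_1-\lambda_3)\big[(\lambda_1-k_2)(k_2-\lambda_3)-(k_1-k_2)(k_2-k_3)\big].\tag{3}$$

By Eq. (2), this has the sign of $\lambda_2-e_2^TLe_2$.

If $U<V$, choose $e=e_2$ and $e'\perp x$. Then $e_2$ is an eigenvector of the restriction with eigenvalue above $\lambda_2$, and $\Phi=k_2$.

If $U\ge V$, suppose a minimizer has $\Phi<\Phi_*$. Then $n\ne n_\pm$, and $x\cdot n\neq0$ because $\Phi_*\le|x|^2+\lambda_2$. Let $e$ be the eigenvector belonging to $\mu(n)$. Stationarity under rotations about $e$ and $e'$ gives $x\cdot e'=0$ and $e^TKn=0$. So $e$ is an eigenvector of $K$ with eigenvalue $\Phi$. As $k_2\le\Phi\le\Phi(x/|x|)<k_1$, we get $e=e_2$ and $e_2^TLe_2\ge\lambda_2$. Hence $U=V$ and $\Phi=k_2=\Phi_*$, a contradiction. This proves Eq. (1).

Along an analytic evolution, $Q_G^2$ is therefore continuously differentiable unless

(i) $x$ is orthogonal to an eigenvector belonging to $k_1$, or

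(ii) $k_2=k_3$ and $x$ is an eigenvector of $K$.

Indeed, if (i) fails then $k_1>\lambda_1$. When $U>V$, the eigenvalues $\lambda_1,\lambda_3$ are simple and $p(\lambda_1),p(\lambda_3)>0$, so $Q_G^2=\Phi_*$ is analytic. When $U\le V$ and $k_2>k_3$, we have $V>0$. Then either $Q_G^2=k_2$ nearby, or $U=V$ with both analytic, and Eq. (1) is continuously differentiable. When $U\le V$ and $k_2=k_3$, Eq. (3) forces $\lambda_1=k_2$ or $\lambda_3=k_2$, which means $x\parallel e_1$.

*Decoherence.*—Let $T_A,T_B$ be the relaxation times, $\kappa=T_A/T_B$, and $D_s=\mathrm{diag}(\sqrt s,\sqrt s,1)$. The channels of Ref. [6] act as follows.

| Channel | $s$ | $r$ | $x(t)$ | $\Gamma(t)$ |
|---|---|---|---|---|
| PD | $e^{-2t/T_A}$ | $e^{-2t/T_B}$ | $D_sx$ | $D_s\Gamma D_r$ |
| GAD | $e^{t/T_A}$ | $e^{t/T_B}$ | $D_sx/s$ | $D_s\Gamma D_r/(rs)$ |

Both follow the *path* $r=s^\kappa$, with $s<1$ for PD and $s>1$ for GAD. A *sudden change* is a time $t>0$ at which $Q_G$ is not continuously differentiable. Jumps of higher derivatives are not counted.

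The discord vanishes exactly when $x$ and the columns of $\Gamma$ span at most one dimension. Both channels preserve that dimension. We may thus assume $Q_G>0$ at all times and study $Q_G^2$.

**Theorem.**

(a) *For $1<\kappa<2$ and for either channel, there is a nonempty open set of states with exactly seven sudden changes.*

(b) *For every $\kappa>0$, every two-qubit state has at most seven sudden changes under PD. The same holds under GAD, except possibly when $x(t)$ is a nonzero eigenvector of $K(t)$ at all times.*

The scalar factors in the GAD row affect neither eigenvectors nor degeneracies, so we drop them when testing (i) and (ii). Let $m_1,m_2,w$ be the columns of $\Gamma$, and put $M=m_1m_1^T+m_2m_2^T$, $\Pi=\mathrm{diag}(1,1,0)$ and $Z=\mathrm{diag}(0,0,1)$. Then $K(t)=D_sK_0D_s$ with $K_0=rM+ww^T$.

Conditions (i) and (ii) both imply that $K(t)$ has an eigenvector orthogonal to $x(t)$. This happens exactly at the zeros of

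$$\Delta(r,s)=\frac{\det[x(t),K(t)x(t),K(t)^2x(t)]}{rs^2}=\frac{\det[x,K_0D_s^2x,(K_0D_s^2)^2x]}{rs}=\sum_{i,j=0}^2\Delta_{ij}s^ir^j .$$

The last form holds because the second determinant is at most cubic in each variable and vanishes at $r=0$ and at $s=0$.

We use Descartes' rule for real exponents [12]: a nonzero sum of real powers of $s$ has no more positive zeros, counted with multiplicity, than its ordered coefficients have sign changes. So on the path, $\Delta$ vanishes identically or has at most eight zeros.

Call a zero of $\Delta$ *principal* if $k_1$ is simple and $x(t)\perp e_1$. *A principal zero that is simple along the path is a sudden change.* To see this, note that $\Delta\propto\prod_i(x\cdot e_i)\prod_{i<j}(k_i-k_j)$. At such a zero, $x\cdot e_1$ vanishes linearly and no other factor vanishes. By Eq. (2), $U>0$ is analytic, while $V$ is $|t-t^*|$ times a positive analytic function. Equation (1) then has a kink at $t^*$.

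To parametrize the zeros, write an eigenvalue as $k=rsY$ and put $\phi=D_se$. The eigenvalue equation becomes

$$\mathcal H\phi=0,\qquad \mathcal H=Y(\Pi+sZ)-M-ww^T/r,\tag{4}$$

and $x(t)\cdot e=x\cdot\phi$. The eigenvalue is the largest one exactly when $\mathcal H\ge0$.

Use $(w\cdot\phi,\ \phi_3,\ x\cdot\phi)$ as coordinates, assuming they are independent. Let $\ell_{ij}(Y)$ be the entries of the quadratic form $Y\Pi-M$ in these coordinates, so that $\mathcal H=\ell+\mathrm{diag}(-1/r,Ys,0)$. A null vector orthogonal to $x$ is proportional to $(\ell_{23},-\ell_{13},0)$. The first two rows then give

$$\frac1r=\ell_{11}-\frac{\ell_{12}\ell_{13}}{\ell_{23}}=\Lambda\frac{(Y-F)(Y-F')}{Y-P},\qquad Ys=\frac{\ell_{12}\ell_{23}}{\ell_{13}}-\ell_{22}=\Lambda'\frac{(Y-G)(Y-G')}{Y-H}.\tag{5}$$

The factorized forms define the constants. When $r(Y)$ and $s(Y)$ both have degree two, the zeros of $\Delta$ with $r,s>0$ are exactly the positive points of this curve. Substituting Eq. (5) into $\mathcal H$ shows that such a point is principal if

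$$\ell_{12}\ell_{13}\ell_{23}>0,\qquad \ell_{33}>\ell_{13}\ell_{23}/\ell_{12}.\tag{6}$$

The curve meets the path at the zeros of $h(Y)=\ln|r(Y)|-\kappa\ln|s(Y)|$.

*Septuple sudden change.*—We prove (a) by choosing the curve first and the state afterwards. Let $1<\kappa<2$, and set

$$(\theta_0,\dots,\theta_6)=(1,\ 1-\kappa,\ 2-\kappa,\ 1-\kappa,\ 1,\ 1-\kappa,\ 1).$$

Put $u_1=0$, $u_{j+1}=u_j+1/|\theta_j|$ and $d_j=N^{u_j}$ for a large $N$. Choose $\Lambda'=1$, $F=d_5$ and

$$H=F-d_1,\quad F'=F-d_2,\quad P=F-d_3,\quad G=F-d_4,\quad G'=F-d_6 .$$

Then $G'<0<G<P<F'<H<F$.

For $Y=F+N^u$, the function $-h/\ln N$ converges uniformly as $N\to\infty$, up to an additive constant. The limit is piecewise linear in $u$, with breakpoints $u_j$ and slopes $\theta_j$. The slopes alternate in sign, and each bounded piece rises or falls by exactly one. Hence, for large $N$, every level in some interval is crossed seven times by $h$ within a fixed compact subset of $Y>F$.

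To realize this curve, let $\omega=(F-P)(F'-P)$ and $\omega'=(H-G)(H-G')$, and set

$$\ell_{13}=Y-H,\qquad \ell_{23}=Y-P,\qquad \ell_{12}=\frac{\omega'(Y-P)-\Lambda\omega(Y-H)}{(H-P)^2}\equiv JY-J'.$$

Define $\ell_{11}$ and $\ell_{22}$ by Eq. (5). The poles cancel, so both are linear in $Y$. We have $\omega'/\omega\to\infty$, $\omega/(H-P)^2\to1$ and $H/P\to1$. So for large $N$, both $J>2$ and $J'>0$ hold for all $1\le\Lambda\le2$.

The upper $2\times2$ blocks of $\Pi$ and $M$ are now

$$\begin{pmatrix}J+\Lambda&J\\J&J-1\end{pmatrix},\qquad J'\begin{pmatrix}H/P&1\\1&P/H\end{pmatrix}+\begin{pmatrix}\Lambda FF'/P&0\\0&|GG'|/H\end{pmatrix}.$$

The second is positive definite. The first has determinant $J(\Lambda-1)-\Lambda$, which is negative at $\Lambda=1$ and positive at $\Lambda=2$. Let $\Lambda_0$ be its largest zero in $(1,2)$, and take $\Lambda$ slightly above it.

Fix the remaining entries by requiring $\det\Pi=\det M=0$. Both forms are then positive semidefinite of rank two, and

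$$\Pi_{33}=\frac{\Lambda-1}{J(\Lambda-1)-\Lambda}\to\infty\quad\text{as }\Lambda\downarrow\Lambda_0,$$

while $M_{33}$ stays bounded. All three of $\ell_{12},\ell_{13},\ell_{23}$ are positive for $Y>F$. Thus Eq. (6) holds on our compact set once $\Lambda$ is close to $\Lambda_0$.

The kernel of $\Pi$ has a nonzero second coordinate, so $\Pi+Z>0$. There is therefore a basis in which $\Pi$ and $Z$ take their standard forms. Factoring $M$ in that basis defines $\Gamma=(m_1,m_2,w)$ and $x$.

Rescaling $w$ and $Z$ multiplies $r(Y)$ and $s(Y)$ by arbitrary positive constants. We use this to move the chosen level of $h$ to zero, and to place the seven crossings in $s<1$ for PD or in $s>1$ for GAD. They are principal zeros of $\Delta$. They are distinct, because the largest eigenvalue determines $Y$.

Since $h$ is nowhere locally constant, $\Delta$ does not vanish identically on the path. Its gradient cannot vanish on the whole curve, since seven multiple zeros would violate Descartes' rule. So $\nabla\Delta$ and $h'$ vanish at only finitely many $Y$. A level avoiding these points makes all seven zeros simple.

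Finally, take $y=0$ and multiply $x$ and $\Gamma$ by a small constant, so that $\rho>0$. Simple principal zeros persist under perturbation. All nearby states therefore have at least seven sudden changes, and the next section shows that they have exactly seven.

*Absence of an eighth sudden change.*—Suppose that $\Delta\not\equiv0$ on the path and that there are eight sudden changes. Then $\Delta$ has eight simple zeros, its nine exponents $i+\kappa j$ are distinct, and all $\Delta_{ij}$ are nonzero. At a point where $x(t)$ is an eigenvector, $\Delta$ vanishes to second order. So all eight zeros are of type (i), and at each the eigenvector orthogonal to $x(t)$ is unique.

Local rotations about the third axis commute with the noise, so we may take

$$\Gamma=\begin{pmatrix}a_1&0&b_1\\0&a_2&b_2\\c_1&c_2&d\end{pmatrix},\qquad a_1^2\ge a_2^2 .$$

With $[\![f]\!]=\sum_{i=1,2}f_i/(Y-a_i^2)$, define

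$$\beta=[\![b^2]\!],\quad\gamma=[\![c^2]\!],\quad\delta=d+[\![abc]\!],\quad\xi=x_3+[\![xac]\!],\quad\eta=[\![xb]\!].$$

Put $\psi=w\cdot\phi/r$. Eliminating $\phi_1,\phi_2$ from Eq. (4) gives

$$(r-\beta)\psi=\delta\phi_3,\qquad Y(s-\gamma)\phi_3=\delta\psi,\tag{7}$$

together with $x\cdot\phi=\xi\phi_3+\eta\psi$. The curve (5) is therefore

$$r=\beta+\delta^2/\nu,\qquad s=\gamma+\nu/Y,\qquad \nu=-\delta\xi/\eta .\tag{8}$$

In particular, $F,F'$ are the roots of $\xi$, and $H$ is the root of $\eta$.

*Step 1: reduction to generic states.* Call a state generic if:

- the coordinates used in Eq. (5) are independent, and $r(Y),s(Y)$ have degree two;
- $a_1^2>a_2^2>0$ and $b_ic_ix_i\ne0$ for $i=1,2$;
- the numerators of $\delta,\xi,\eta$ have degrees $2,2,1$, with five distinct nonzero roots.

Such states are dense. We have $\Delta_{22}=\det[x,m_1,m_2]\,a_1a_2(a_2^2-a_1^2)x_1x_2\neq0$. Hence $M+\varepsilon Z>0$ for $\varepsilon>0$, and $x$ is not in the range of $M$. Replace $M$ by

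$$M+\varepsilon Z-\varepsilon'xx^T,\qquad 1/\varepsilon'=x^T(M+\varepsilon Z)^{-1}x .$$

This matrix is positive semidefinite of rank two, and it tends to $M$ as $\varepsilon\to0$. Shifting also $s\to s+\varepsilon/Y$ turns $\mathcal H$ into $\mathcal H+\varepsilon'xx^T$. So the new state has a principal zero close to each of the eight points.

Near each point the zero set of $\Delta$ is a single smooth arc, along which $Y$ varies continuously. These arcs and their principal zeros survive a further small perturbation. We obtain a generic state with eight zeros on the path, each joined by such an arc to a principal zero.

*Step 2: signs.* Let $R(r,s)$ be the resultant that eliminates $Y$ from Eq. (5). It has degree two in each variable and eight zeros on the path. Its nine coefficients therefore alternate in sign when ordered by $i+\kappa j$.

The corner coefficients are nonzero, so $r$ and $s$ are never both in $\{0,\infty\}$ at the same $Y$. Also, $r$ and $s$ are never both positive at $Y<0$, because $rsY$ would be a negative eigenvalue of $K$.

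If $\kappa>2$ or $\kappa<1/2$, the signs are $\pm(-1)^{i+j}$. Then $R$ has no zero with $r,s<0$, and $s(\infty)>0$, $r(0)>0$. For $Y<0$ the coordinates thus have opposite signs, and neither can change sign without the other. But $s>0$ near $Y=-\infty$ and $r>0$ near $Y=0$, a contradiction.

It remains to treat $1/2<\kappa<2$ with $\kappa\neq1$. Adjacent corner coefficients now have opposite signs. So on each of the lines $r=0$, $r=\infty$, $s=0$, $s=\infty$, the polynomial $R$ has one positive and one negative root. Consequently the eight singular points of $h$ are real and distinct. They form four pairs:

| Pair | $\infty,P$ | $0,H$ | $F,F'$ | $G,G'$ |
|---|---|---|---|---|
| Value | $r=0$ | $s=\infty$ | $r=\infty$ | $s=0$ |
| Limit of $h$ | $-\infty$ | $-\infty$ | $+\infty$ | $+\infty$ |

These points cut the projective line into eight intervals, and exactly one of $r,s$ changes sign at each point. Call an interval *positive* if $r,s>0$ on it, and call its endpoints *ends*. Exactly one member of each pair is an end, and we label so that $F$ and $G$ are ends. There are thus two positive intervals $I<I'$, both in $Y>0$.

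The differential $dh$ has eight simple poles, hence six zeros. By Rolle's theorem, the eight zeros of $h$ must occupy both $I$ and $I'$, and must use all six critical points. *On each of the other six intervals $h$ is therefore monotone, and its two limits are opposite.*

*Step 3: the principal zeros.* By Step 1, both $I$ and $I'$ contain open sets of principal zeros. There $Y(\Pi+sZ)-M\ge0$. This implies $Y\ge a_1^2$ and, by a Schur complement, $\nu=Y(s-\gamma)\ge0$. By Eq. (8), each component of $\{Y>a_1^2,\ \nu>0\}$ lies in one positive interval. So this set has at least two components.

The residue of $\nu$ at $a_i^2$ is $-a_i^2c_i^2<0$. Its other sign changes occur at the five roots of $\delta,\xi,\eta$. An odd number of these roots must lie in $(a_2^2,a_1^2)$, and at least three must lie above $a_1^2$. There are two cases.

*Four roots lie above $a_1^2$.* Then none lies below $a_2^2$, so $\nu>0$ there. Equation (8) gives $s<0$ for all $Y<0$. Thus $\infty$ is not an end, $P$ is an end, and $P>0$. The half-line $Y<0$ then contains no singular point, and $h\to-\infty$ at both its extremes. This contradicts monotonicity.

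*Three roots $Y_1<Y_2<Y_3$ lie above $a_1^2$.* Then $I\supset(Y_1,Y_2)$ and $I'\supset(Y_3,\infty)$, so $\infty$ is an end and $P$ is not. Exactly one root $Y_0$ lies below $a_2^2$. For $Y<Y_0$ we have $\nu<0$ and $\beta<0$, so

$$r(Y)<0\quad\text{for } Y<Y_0 .\tag{9}$$

Move upward from $Y=-\infty$, where $r<0<s$. The first singular point has $h=+\infty$, so it precedes $0$. It cannot open a positive interval, so it is $G'$.

Between $I$ and $I'$, a pole of $r$ or $s$ can only be $Y_2$ or $Y_3$, and is then an end. The only possible non-end there is thus $P$. It is excluded because the number of sign changes between $I$ and $I'$ is even. The two remaining ends flip the same coordinate and have opposite limits of $h$. They are therefore $G$ and $H$, and $I$ begins at $F$.

By alternation, the points between $G'$ and $F$ come in the order $0,F',P$ or $P,F',0$. In the first order, $F'$ would open a third positive interval. In the second, $F'=Y_0$ and $r(P)=0$ with $P<Y_0$, contradicting Eq. (9).

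This proves (b) whenever $\Delta\not\equiv0$ on the path, and it completes the proof of (a).

*Exceptional states.*—Now let $\Delta\equiv0$ on the path, as happens for Bell diagonal states. The eigenvalues of $K(t)$ form analytic branches [13]. We first show that, *unless two branches coincide identically, $k_1=k_2$ holds at most three times.*

Write $k_1=rsY$, so that $Y\ge a_1^2$. If $Y>a_1^2$ is double, Eq. (7) gives $r=\beta$, $s=\gamma$ and $\delta=0$, so $Y$ fixes the time.

- If $\delta\not\equiv0$, there are at most two such $Y$.
- If $\delta\equiv0$, then $\beta$ or $\gamma$ has at most one pole. The derivative of $\ln\beta-\kappa\ln\gamma$ is then a sum of at most three simple fractions, so $\beta=\gamma^\kappa$ has at most three solutions.

The value $Y=a_1^2$ requires $b_1=c_1=0$, and then both counts drop to one. This constant branch is overtaken at most once, because by Eq. (4) every $k_i/(rs)$ is nonincreasing in $s$ along the path. The claim follows. We now distinguish three cases.

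*Case 1: $x=0$.* Here $Q_G^2=k_2$, which is analytic if two branches coincide. Otherwise apply the claim to $\Gamma$ and, if it is invertible, to $\Gamma^{-1}$. Since the rank is constant, this gives at most six sudden changes.

*Case 2: $x(t)$ is not always an eigenvector.* It is one at most three times, since $x\times K_0D_s^2x$ is a combination of $1,s,r,rs$. At other times there is a unique eigenvector orthogonal to $x(t)$, and its eigenvalue is an analytic branch $k_0$.

If $k_0<k_1$, neither (i) nor (ii) holds. If $k_0=k_1$ on a neighborhood, then $V=0$ and

$$Q_G^2=k_1-\frac{(k_1-k_2)(k_1-k_3)}{k_1-\lambda_3}.\tag{10}$$

This is analytic provided $\lambda_3$ is simple. A double $\lambda_3$ would have an eigenvector orthogonal to $x(t)$, forcing $k_0=k_3$ and $K\propto\mathbb I$, which is excluded at these times.

Only isolated crossings $k_1=k_2$ remain. If two branches coincide, these again force $K\propto\mathbb I$. Otherwise there are at most three. The total is at most six.

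*Case 3: $x(t)\ne0$ is always an eigenvector, under PD.* Its eigenvalue $k_x$ is a combination of $1,s,r,rs$. Let $k_+\ge k_-$ be the other two eigenvalues, with sum $\Sigma$ and product $\Omega$. Both are polynomials in $r,s$, and $\Sigma$ has at most four terms. Put $z=k_x-|x(t)|^2$.

By Eq. (1), $Q_G^2=k_+$ if $k_x\ge k_+$. Otherwise Eq. (10) holds with $\lambda_3=\min(z,k_-)=\min(z,k_3)$. Sudden changes can thus arise only where $k_x=k_+$, $k_+=k_-$ or $z=k_-$, and an equality that holds identically produces none.

If $\det\Gamma=0$, then $k_x\equiv0$ or $k_-\equiv0$. In the first case only $k_1=k_2$ matters, giving at most three. In the second, $k_x=k_+$ and $z=0$ are four-term equations, giving at most six.

If $\det\Gamma\ne0$, then $k_x\Omega=(rs\det\Gamma)^2$. This forces $k_x$ and $\Omega$ to be single powers of $s$ on the path. By the three-lines theorem applied to $\Gamma(t)$ and its inverse, $\ln k_1$ is convex and $\ln k_3$ is concave in $t$. So $\{k_x\ge k_+\}$ is an interval, which contributes at most two sudden changes.

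Next, $\Sigma-2\sqrt\Omega\ge0$ has only zeros of even order. Hence $k_+=k_-$ holds at most twice, and at most once if $\Sigma$ has three terms or fewer.

It remains to count the solutions of $z=k_-$, which are zeros of $E=z^2-\Sigma z+\Omega$. For $\kappa=1$, $E$ has degree at most four in $s$ and $\Sigma$ has at most three terms. The total is at most $2+1+4=7$.

For $\kappa\neq1$, the identity $K_0D_s^2x=k_xx$ holds for all $r,s$. It gives $\Pi x=0$ if $k_x\propto1$ or $r$, and $x_3=0$ if $k_x\propto s$ or $rs$.

- If $k_x\propto1$ or $s$, then $z$ is a single power and $\{z\le k_3\}$ is an interval. The total is at most $2+2+2$.
- If $k_x\propto rs$, then $z/(rs)$ increases with $s$ while $k_3/(rs)$ does not. The total is at most $2+2+1$.
- If $k_x=\alpha r$, then $z=\alpha r-x_3^2$, $\Sigma=s[|b|^2+r(a_1^2+a_2^2)]$ and $\Omega\propto rs^2$. Only the terms $r$, $rs$ and $r^2s$ of $E$ can be negative. In the ordering of exponents, $rs$ is adjacent to $r$ if $\kappa>1$ and to $r^2s$ if $\kappa<1$. So $E$ has at most four zeros, and the total is at most $2+1+4=7$.

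This completes the proof of the Theorem.

*Conclusions.*—The limit of two sudden changes is a property of Bell diagonal states. Over all two-qubit states and dephasing rates, the exact maximum is seven, and it is attained on an open set. The range $1<T_A/T_B<2$ includes the chloroform sample of Ref. [6], where the ratio is about $1.8$. Our examples use widely separated scales, however, and we do not claim that all seven kinks can be resolved in practice.

We have not determined the maximum at each ratio outside this range. For $T_A=T_B$, for instance, $\Delta$ is a quartic in $s$, so states with $\Delta\not\equiv0$ have at most four sudden changes. The GAD analogue of Case 3 and amplitude damping at finite temperature also remain open.

**References**

[1] J. Maziero, L. C. Céleri, R. M. Serra, and V. Vedral, Phys. Rev. A **80**, 044102 (2009).

[2] L. C. Céleri and J. Maziero, arXiv:1610.02882.

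[3] F. M. Paula, T. R. de Oliveira, and M. S. Sarandy, Phys. Rev. A **87**, 064101 (2013).

[4] T. Nakano, M. Piani, and G. Adesso, Phys. Rev. A **88**, 012117 (2013).

[5] J. D. Montealegre, F. M. Paula, A. Saguia, and M. S. Sarandy, arXiv:1303.5110.

[6] F. M. Paula *et al.*, Phys. Rev. Lett. **111**, 250401 (2013).

[7] Z.-D. Hu, J. Wang, Y. Zhang, and Y.-Q. Zhang, arXiv:1412.0332.

[8] N. K. Chandra, S. S. Bhosale, and P. K. Panigrahi, arXiv:2109.02640.

[9] F. Ciccarello, T. Tufarelli, and V. Giovannetti, arXiv:1304.6879.

[10] P. Ługiewicz, A. Frydryszak, and L. Jakóbczyk, arXiv:1902.07297.

[11] J. P. G. Pinto, G. Karpat, and F. F. Fanchini, Phys. Rev. A **88**, 034304 (2013).

[12] G. Pólya and G. Szegő, *Problems and Theorems in Analysis II* (Springer, 1976), Part V.

[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II.
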